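\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsthm,amssymb,mathrsfs,amsmath}
\allowdisplaybreaks

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\Hi}{\mathscr{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{definition}
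\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Exact multiplicities and global multiplicity bounds for Anderson type operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Anderson type operators whose randomness acts through finite rank projections. The factorization of the finite volume determinants defines a set $\Mf$ of positive integers. We prove that almost surely the multiplicities of the singular spectrum lie in $\Mf$, and that on the singular subspace the projection onto the part of multiplicity $m$ is the strong limit of its finite volume analogues. Away from the absolutely continuous spectrum we determine the energies at which each multiplicity occurs, both for densities of full support and for densities supported on a bounded interval.

For full support it follows that a lower bound on the multiplicity, known on one set of positive measure without absolutely continuous spectrum, holds on the entire spectrum and for every spectral type. For bounded disorder the same is true if the set lies in an explicit window, which is optimal. This strengthens a theorem of Mallick and Krishna.
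\end{abstract}

{\bf keywords:} Random Operators, Spectral Multiplicity, Finite Rank Perturbations.

{\bf MSC-2020:} 47B80, 47A10, 47A55, 81Q10.

\section{Introduction}

The Anderson tight binding model and its dimer and polymer versions all have the form
\begin{equation}\label{model}
H^\omega=H_0+\sum_{n\in\Nc}\omega_nP_n,
\end{equation}
with independent random variables $\omega_n$ and finite rank projections $P_n$. This paper is about the spectral multiplicity of such operators.

In the rank one case the eigenvalues are almost surely simple by the work of Simon \cite{Si}, and so is the whole singular spectrum by Jak\v{s}i\'c and Last \cite{JL2}. For higher rank, Naboko, Nichols and Stolz \cite{NNS} and Mallick \cite{Ma} obtained simplicity or upper bounds in particular models. Dolai and Mallick \cite{DM} bounded the multiplicity of the singular spectrum from above by the largest generic algebraic multiplicity of the eigenvalues of the matrices $P_n(H^\omega-z)^{-1}P_n$. Examples with degenerate point spectrum are given in \cite{DM,MN}.

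The work closest to ours is the lower bound of Mallick and Krishna \cite[Theorem 1.2]{MK}. They take densities of full support (read here, as in their proof, as positive almost everywhere) and a set $J$ of positive measure inside the Simon--Wolff set
$$\Theta_p=\Big\{E\in\RR:\ \text{for all }n,\ \ \sup_{\epsilon>0}\norm{(H^\omega-E-i\epsilon)^{-1}P_n}<\infty\ \text{ a.s.}\Big\}.$$
If the eigenvalues in $J$ almost surely have multiplicity at least $K$, they deduce the same bound, almost surely, for the finite volume restrictions and for the eigenvalues of $H^\omega$ in a second set of Simon--Wolff type. They also show by an example that full support cannot simply be dropped.

Their theorem does not say whether the bound extends to the continuous spectrum, which multiplicities actually occur, or what happens for bounded disorder. We address these three questions under the following assumptions.

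\begin{hypothesis}\label{hyp}
The $P_n$, indexed by a countable set $\Nc$, are mutually orthogonal projections of finite ranks $r_n\ge1$ on a Hilbert space $\Hi$, with $\sum_nP_n=I$. The operator $H_0$ is symmetric on the algebraic span $\Dc$ of their ranges. Call $\omega\in\RR^\Nc$ \emph{admissible} if \eqref{model} is essentially self-adjoint on $\Dc$; then $H^\omega$ denotes its closure. The $\omega_n$ are independent with densities $g_n$, and almost every $\omega$ is admissible.
\end{hypothesis}

Admissibility is not affected by bounded changes of $\omega$. If $H_0$ is bounded, every $\omega$ is admissible. Other self-adjoint realizations are treated in Theorem \ref{noncore}.

The letters $B,\Lambda$ denote finite subsets of $\Nc$, and $\Lambda\uparrow\Nc$ refers to any increasing sequence with union $\Nc$. We write $P_\Lambda=\sum_{n\in\Lambda}P_n$, $\one=(1,1,\dots)$ and $\partial_n=\partial/\partial x_n$. On $P_\Lambda\Hi$ put
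$$L_\Lambda(x)=P_\Lambda H_0P_\Lambda+\sum_{n\in\Lambda}x_nP_n\quad(x\in\CC^\Lambda),\qquad H^\omega_\Lambda=L_\Lambda(\omega).$$
Collecting irreducible factors with equal exponents, write
\begin{equation}\label{sqfree}
p_\Lambda(x):=\det L_\Lambda(x)=\prod_{m\ge1}q_{\Lambda,m}(x)^m,
\end{equation}
where the polynomials $q_{\Lambda,m}$ are square-free and pairwise coprime. By Lemma \ref{algebra}, the degree $d_{n,m}(\Lambda)$ of $q_{\Lambda,m}$ in $x_n$ has a constant value $d_{n,m}$ for all large $\Lambda$. Define
$$\Mf=\{m:\ d_{n,m}>0\text{ for some }n\}.$$
This set depends on $H_0$ and the $P_n$, and not on the densities.

Let $\mult_A$ be the spectral multiplicity function of a self-adjoint operator $A$. Statements about it are meant almost everywhere with respect to the spectral measure of $A$. Let $\Pi^\omega_m$ be the spectral projection of $H^\omega$ onto the part of its singular spectrum where $\mult_{H^\omega}=m$. We say that \emph{$m$ occurs in} a Borel set $J$ if $\Pi_m^\omega\chi_J(H^\omega)\ne0$. Let $\Pi^\omega_{\Lambda,m}$ be the projection onto the sum of the $m$-dimensional eigenspaces of $H^\omega_\Lambda$.

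To locate the multiplicities we use positive measures $\nu^\omega_{n,m}$, of mass $d_{n,m}$, defined for every admissible $\omega$ by
\begin{equation}\label{nudef}
\int\frac{d\nu^\omega_{n,m}(x)}{x-z}=\lim_{\Lambda\uparrow\Nc}\frac{\partial_nq_{\Lambda,m}}{q_{\Lambda,m}}(\omega-z\one),\qquad z\in\CC^+.
\end{equation}
Their existence follows from Lemma \ref{limit}. If $0$ is admissible and $m\in\Mf$, then
$$\sigma_m=\overline{\textstyle\bigcup_n\supp\nu^0_{n,m}}$$
is a non-empty closed subset of $\sigma(H_0)$. With $|J|$ denoting Lebesgue measure, our main result is the following.

\begin{theorem}\label{main}
Assume Hypothesis \ref{hyp}.
\begin{enumerate}
\item For every admissible $\omega$, $\mult_{H^\omega}\ge\min\Mf$ on the entire spectrum. On the singular spectrum, every finite value of $\mult_{H^\omega}$ is a sum of elements of $\Mf$.
\item For almost every $\omega$, the values of $\mult_{H^\omega}$ on the singular spectrum belong to $\Mf$, and
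$$\lim_{\Lambda\uparrow\Nc}\Pi^\omega_{\Lambda,m}\psi=\Pi^\omega_m\psi$$
for every $m\ge1$ and every $\psi$ in the singular subspace of $H^\omega$.
\item Let $m\in\Mf$ and let $J$ be a Borel set. Either let $\Ic=\RR$ and $\Sigma_m=\RR$, or let $\Ic$ be a bounded open interval, $0$ be admissible and $\Sigma_m=\sigma_m+\Ic$.
\begin{enumerate}
\item Suppose that every $g_n$ is positive a.e.\ on $\Ic$, and that almost surely $H^\omega$ has no absolutely continuous spectrum of multiplicity $\ge m$ in $J$. If $|J\cap\Sigma_m|>0$, then $m$ occurs in $J$ with positive probability.
\item Suppose that every $g_n$ vanishes outside $\Ic$. If $|J\cap\Sigma_m|=0$, then almost surely $m$ does not occur in $J$.
\end{enumerate}
\end{enumerate}
\end{theorem}

A consequence is that the whole set of multiplicities, and not only a lower bound for it, can be read off from a single set of energies.

\begin{theorem}\label{global}
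Assume Hypothesis \ref{hyp}. Let $J$ be a Borel set with $|J|>0$ in which $H^\omega$ almost surely has no absolutely continuous spectrum. Assume one of the following.
\begin{itemize}
\item Every $g_n$ is positive a.e.\ on $\RR$.
\item $H_0$ is bounded with $\sigma(H_0)\subset[\alpha,\beta]$, every $g_n$ is positive a.e.\ on a bounded interval $(a,b)$, and $J\subset(a+\beta,b+\alpha)$.
\end{itemize}
Then $m$ occurs in $J$ with positive probability if and only if $m\in\Mf$. Moreover, for an integer $K\ge1$ the following are equivalent.
\begin{enumerate}
\item[(a)] Almost surely, $\mult_{H^\omega}\ge K$ on $J$.
\item[(b)] Almost surely, all eigenvalues of all $H^\omega_B$ have multiplicity at least $K$.
\item[(c)] The statement in (b) holds for every $\omega$.
\item[(d)] For every admissible $\omega$, $\mult_{H^\omega}\ge K$ on the entire spectrum.
\item[(e)] $\min\Mf\ge K$.
\end{enumerate}
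\end{theorem}

In \cite{MK} the space $\Dc$ is not required to be a core. The almost sure bound on the entire spectrum holds in that generality too, so the next theorem contains \cite[Theorem 1.2]{MK}.

\begin{theorem}\label{noncore}
In Hypothesis \ref{hyp}, replace admissibility by the assumption that a measurable family of self-adjoint extensions $H^\omega$ is given for almost every $\omega$, with $H^{\omega+v}=H^\omega+\sum_n v_nP_n$ for finitely supported real $v$. Let every $g_n$ be positive a.e.\ on $\RR$, and let $J$ be a Borel set with $|J|>0$. Suppose that almost surely $H^\omega$ has no absolutely continuous spectrum in $J$ and $\mult_{H^\omega}\ge K$ on $J$. Then (b) holds, and almost surely $\mult_{H^\omega}\ge K$ on the entire spectrum.

If $J\subset\Theta_p$, it suffices to assume that almost surely the eigenvalues in $J$ have multiplicity at least $K$.
\end{theorem}

\begin{remark}
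We comment on the scope and sharpness of these statements. Below, $\Delta$ is the adjacency operator of $\ZZ$.
\begin{enumerate}
\item For i.i.d.\ translation covariant models on $\ZZ^d$, the event that $m$ occurs in $J$ is translation invariant. There ``with positive probability'' can be replaced by ``almost surely''.

\item The example in \cite[Remark 1.3]{MK} consists of two copies of $\Delta$ and three copies of $2\Delta$, all with the same potential, uniform on $\Ic=(0,1)$. Here $\Mf=\{2,3\}$, $\sigma_2=[-2,2]$ and $\sigma_3=[-4,4]$. So $\Sigma_2=(-2,3)$ and $\Sigma_3=(-4,5)$, which accounts for the behaviour observed there.

\item The window $(a+\beta,b+\alpha)$ cannot be enlarged. Let $\alpha<\beta$, let $H_0$ act as $\diag(\alpha,\alpha,\beta)$ on each $P_n\Hi$, and let the $\omega_n$ be uniform on $(a,b)$. Almost surely all eigenvalues below $a+\beta$ are double, although $1\in\Mf$. For the other endpoint use $\diag(\alpha,\beta,\beta)$.

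\item Absolutely continuous spectrum has to be excluded from $J$. Take $H_0=\Delta$, the rank one site projections, and centred Gaussian $\omega_n$ of variance $4^{-|n|}$. Almost surely the potential decays exponentially, so the spectrum in $(-2,2)$ is purely absolutely continuous of multiplicity two. Yet $\Mf=\{1\}$. Some regularity of the laws is needed too: for $H_0=0$, rank one projections and infinitely many i.i.d.\ Bernoulli variables, both eigenvalues have infinite multiplicity.

\item The set $\Mf$ is not determined by the commutant of the model. Let $\Gamma_1,\dots,\Gamma_{2k}$ be anticommuting self-adjoint unitaries that generate all matrices on $\CC^{2^k}$, and extend the index periodically. On $\ell^2(\ZZ;\CC^{2^k})$, with the site projections, put
$$(H_0u)_n=u_{n+1}+u_{n-1}+\Gamma_nu_n .$$
Only scalars commute with $H_0$ and all $P_n$. The span of $I$ and the $\Gamma_j$ is closed under inversion, so successive Schur complements give $p_\Lambda=p_{\Lambda\setminus\{n\}}\det(x_n+b_0+\sum_j b_j\Gamma_j)$, with $b_j$ rational in the other variables. This has at most two roots in $x_n$, with equal multiplicities, and it has two when $\Lambda=\{n\}$. By Lemma \ref{algebra}, $\Mf=\{2^{k-1}\}$. For degeneracy without graph automorphisms see \cite{MN}; for irreducible matrix pencils with permanent degeneracy see \cite{La}.

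\item On the absolutely continuous spectrum we prove only a lower bound. We do not know whether finite multiplicities there must be sums of elements of $\Mf$. Nor do we decide whether Theorem \ref{main}(2) extends to singular non-atomic laws.
\end{enumerate}
\end{remark}

\subsection*{Ideas of Proofs}

Lemmas \ref{single} and \ref{lower} concern one perturbation $H+tP$. The first splits the spectral measure according to the multiplicities of the eigenvalues of $P(H-z)^{-1}P$, and shows that for almost every $t$ this is exactly the splitting of the singular spectrum by multiplicity. The second turns geometric multiplicities into a lower bound valid for all spectral types. The link between these eigenvalues and spectral multiplicity comes from \cite{NNS,DM}. The use of spectral averaging and of Poltoratskii's theorem for this purpose goes back to \cite{Si,JL2,DM}.

Lemmas \ref{algebra} and \ref{limit} show that the factorization \eqref{sqfree} stabilizes and has a unique infinite volume limit, which is continuous in $\omega$. Here and in Theorem \ref{noncore} we borrow two devices from \cite{MK}: letting $\Im z\to\infty$ in a Schur complement, and carrying algebraic conditions between $\RR$ and $\CC^+$ by Privalov's theorem.

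Lemmas \ref{upper} and \ref{positive} identify $\Sigma_m$. They are analogues, for a single multiplicity, of the Kunz--Souillard formula for the spectrum \cite{KS} and of the positivity of the density of states \cite{HM}. Since our projections $\Pi^\omega_{\Lambda,m}$ depend on $\omega$ and $\Nc$ has no geometry, the proofs are different. They rest on a differential inequality and on the continuity in $\omega$ just mentioned.

\section{Proofs of the Theorems}

We begin with a self-adjoint operator $H$, a finite rank projection $P$, and $H_t=H+tP$. For $z\in\CC^+$ we view $G^t(z)=P(H_t-z)^{-1}P$ as a matrix on $P\Hi$. Let $\mu^t=\tr(P\chi_{(\cdot)}(H_t))$, and let $W^t\ge0$ be the density of $P\chi_{(\cdot)}(H_t)P$ with respect to $\mu^t$. The index $t$ is omitted when $t=0$. Since $\Im G(z)>0$, the inverse $M(z)=G(z)^{-1}$ exists, and the resolvent equation gives $G^t=(M+t)^{-1}$. We use the following known facts; limits are taken at $z=E+i\epsilon$, $\epsilon\downarrow0$.

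\begin{enumerate}
\item[(F1)] (See \cite{GT}.) $G$ and $M$ have finite non-tangential limits at Lebesgue-a.e.\ point. The absolutely continuous part of $\mu$ has density $\pi^{-1}\Im\tr G(E+i0)$, and $\Im\tr G\to\infty$ at $\mu^\sing$-a.e.\ $E$. Also $\Im G/\Im\tr G\to W(E)$ at $\mu$-a.e.\ $E$. The restriction of $H$ to the smallest reducing subspace containing $P\Hi$ has multiplicity function $\rank W$. As $P$ increases to $I$, these ranks increase to $\mult_H$.
\item[(F2)] (Poltoratskii; see \cite{Po,JL1}.) If $f\in L^1(\mu)$, the quotient of the Borel transforms of $f\mu$ and $\mu$ tends to $f(E)$ at $\mu^\sing$-a.e.\ $E$. In particular $G/\tr G\to W(E)$ there.
\item[(F3)] (Privalov; see \cite{Ko}.) A holomorphic function on $\CC^+$ with non-tangential limit $0$ on a set of positive measure vanishes identically.
\item[(F4)] (Spectral averaging.) $\int_\RR P\chi_A(H_t)P\,dt=|A|P$ for Borel sets $A$. Indeed, $M(z)$ has its spectrum in the open lower half plane, so $\int\Im(M(z)+t)^{-1}dt=\pi P$ for all $z\in\CC^+$.
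\end{enumerate}

Two elementary observations will be used repeatedly. First, if matrices $A_k\to A$ and $\gamma_k\to\gamma$, then
\begin{equation}\label{usc}
\dim\ker(A-\gamma)\ge\limsup_k\dim\ker(A_k-\gamma_k).
\end{equation}
Second, a holomorphic function on $\CC^+$ which at each point is a sum of $d$ eigenvalues of $G^t(z)$, repetitions allowed, is the Borel transform of a positive measure of mass $d$. This is because the eigenvalues lie in $\CC^+$ and $-zG^t(z)\to P$ as $z\to i\infty$.

Let $s$ be the largest number of distinct eigenvalues of $M(z)$, $z\in\CC^+$, and put
$$h(A)=\det\big(\tr A^{i+j}\big)_{i,j=0}^{s-1}.$$
If $A$ has $s$ distinct eigenvalues $\xi_j$, of algebraic multiplicities $m_j$, then $h(A)=\prod_jm_j\prod_{i<j}(\xi_i-\xi_j)^2\neq0$. If it has fewer, $h(A)=0$. So outside the discrete zero set $Z$ of $h(M(z))$, the matrix $M(z)$ has $s$ distinct, locally holomorphic eigenvalues $\xi_j(z)$. The number $d_m$ of those with $m_j=m$ is constant on the connected set $\CC^+\setminus Z$. The function
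$$F^t_m(z)=\sum_{j:\,m_j=m}\frac1{\xi_j(z)+t}$$
is bounded by $d_m/\Im z$, so it extends across $Z$. It is the Borel transform of a measure $\nu^t_m$, and $\mu^t=\sum_mm\,\nu^t_m$.

\begin{lemma}\label{single}
We have $\int_\RR\nu^t_m(A)\,dt=d_m|A|$ for Borel sets $A$. For almost every $t$ and all $m$,
$$m\,(\nu^t_m)^\sing=\chi_{\{\mult_{H_t}=m\}}\,(\mu^t)^\sing .$$
\end{lemma}

\begin{proof}
The first claim follows from $\int\Im F^t_m(z)\,dt=\pi d_m$, by uniqueness of the Poisson representation.

The smallest $H_t$-reducing subspace $\mathscr K$ containing $P\Hi$ does not depend on $t$, and neither does the restriction of $H_t$ to $\mathscr K^\perp$. The singular part of that restriction is carried by a Lebesgue null set $N$. By (F1) and (F3), there is a set $S$ of full Lebesgue measure on which $M(E+i0)$ exists and $h(M(E+i0))\ne0$. By (F4), for almost every $t$ the measure $\mu^t$ is carried by $S\setminus N$. Fix such a $t$. Then $(\mu^t)^\sing$ is mutually singular with the spectral measure of the restriction to $\mathscr K^\perp$. Hence $\mult_{H_t}=\rank W^t$ at $(\mu^t)^\sing$-a.e.\ point.

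For $E\in S$, the matrix $M(E+i0)$ has exactly $s$ distinct eigenvalues. So each of them is the limit of exactly one $\xi_j(E+i\epsilon)$, of the same multiplicity. At $(\mu^t)^\sing$-a.e.\ $E$ we have $|\tr G^t|\to\infty$, and therefore exactly one $\xi_j$ tends to $-t$. Let $k$ be its multiplicity. Then $\tr G^t=k/(\xi_j+t)+O(1)$. Thus $k$ eigenvalues of $G^t/\tr G^t$ tend to $1/k$, the others tend to $0$, and $mF^t_m/\tr G^t\to\delta_{mk}$. Since $W^t(E)$ is self-adjoint, (F2) gives $\rank W^t(E)=k$ and $m\,(d\nu_m^t/d\mu^t)(E)=\delta_{mk}$.
\end{proof}

\begin{lemma}\label{lower}
Let $\nu\le\mu$ be a positive measure. Suppose that its Borel transform $F(z)$ is, at every $z\in\CC^+$, a sum of $d$ eigenvalues $\gamma_j(z)$ of $G(z)$, each of geometric multiplicity at least $m$. Then $\mult_H\ge m$ at $\nu$-a.e.\ point.
\end{lemma}

\begin{proof}
It suffices to show that $\rank W\ge m$. At $\nu^\sing$-a.e.\ $E$ we have $G/\tr G\to W(E)$ and $F/\tr G\to(d\nu/d\mu)(E)>0$. Along a sequence $\epsilon\downarrow0$, some $\gamma_j/\tr G$ therefore has a non-zero limit. By \eqref{usc} this limit is an eigenvalue of $W(E)$ of multiplicity at least $m$.

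At a.e.\ $E$ for the absolutely continuous part of $\nu$, the limit $G(E+i0)$ exists and $\Im F(E+i0)>0$. In the same way, $G(E+i0)$ has an eigenvalue $\gamma\in\CC^+$ whose eigenspace has dimension at least $m$. On that eigenspace $\langle\phi,\Im G(E+i0)\phi\rangle=\Im\gamma\norm{\phi}^2$. So $\Im G(E+i0)$, which is a positive multiple of $W(E)$, has rank at least $m$.
\end{proof}

We turn to the polynomials in \eqref{sqfree}. Let $s_n(\Lambda)=\sum_md_{n,m}(\Lambda)$. This is the number of distinct roots of $p_\Lambda$ in $x_n$ when the other variables avoid a proper algebraic set.

\begin{lemma}\label{algebra}
\begin{enumerate}
\item $s_n(\Lambda)$ is non-decreasing in $\Lambda$. For all large $\Lambda$, $d_{n,m}(\Lambda)=d_{n,m}$ is independent of $\Lambda$, and $\sum_mm\,d_{n,m}=r_n$. If $q_{\Lambda,m}$ is non-constant for some $\Lambda$, then $m$ is a sum of elements of $\Mf$.
\item For Lebesgue-a.e.\ $x\in\RR^\Lambda$, the eigenvalues of $L_\Lambda(x)$ of multiplicity $m$ are exactly the roots of $t\mapsto q_{\Lambda,m}(x-t\one)$, and these roots are simple. For such $x$,
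\begin{equation}\label{HF}
m\,\frac{\partial_nq_{\Lambda,m}}{q_{\Lambda,m}}(x-z\one)=\tr\big(P_n\Pi^x_{\Lambda,m}(L_\Lambda(x)-z)^{-1}\big).
\end{equation}
\item If $x\in\CC^\Lambda$ and $q_{\Lambda,m}(x)=0$, then $\dim\ker L_\Lambda(x)\ge m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $n\in\Lambda$ and $\Lambda'=\Lambda\cup\{k\}$ with $k\notin\Lambda$. The leading coefficient of $p_{\Lambda'}$ in $x_k$ is $p_\Lambda$. Hence $p_\Lambda=\prod_m\tilde q_m^{\,m}$, where $\tilde q_m$ is the leading coefficient of $q_{\Lambda',m}$. The degree of $\tilde q_m$ in $x_n$ is at most $d_{n,m}(\Lambda')$. Equality holds, because $p_\Lambda$ and $p_{\Lambda'}$ both have degree $r_n$ in $x_n$.

Every irreducible factor of $p_\Lambda$ divides $\prod_m\tilde q_m$, so $s_n(\Lambda)\le s_n(\Lambda')$. If these are equal, every irreducible factor involving $x_n$ divides $\prod_m\tilde q_m$ exactly once, and so $d_{n,m}(\Lambda)=d_{n,m}(\Lambda')$ for all $m$. As $s_n(\Lambda)\le r_n$, the degrees stabilize. Finally, the exponent in $p_\Lambda$ of an irreducible factor involving $x_n$ is a sum of numbers $m$ with $d_{n,m}(\Lambda')>0$. Repeating this until the degrees have stabilized proves the last claim.

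(2) As a polynomial in $t$, $p_\Lambda(x-t\one)$ has constant leading coefficient, and hence so does each of its factors. The product $\prod_mq_{\Lambda,m}(x-t\one)$ is square-free in $\CC[x,t]$. By Gauss's lemma its discriminant in $t$ is a non-zero polynomial in $x$. Take $x$ real and outside the zero set of the discriminant. The first claim follows since $L_\Lambda(x)$ is self-adjoint. Near $x$ we can write $q_{\Lambda,m}(x-z\one)=c\prod_j(E_j(x)-z)$ with $c$ constant and $E_j$ smooth. First order perturbation theory gives $m\,\partial_nE_j=\tr(P_n\chi_{\{E_j\}}(L_\Lambda(x)))$, and \eqref{HF} follows.

(3) Let $f$ be a minor of $L_\Lambda$ of size $\rank P_\Lambda-m+1$. Divide $f(x-t\one)$ by $q_{\Lambda,m}(x-t\one)$ in $\CC[x][t]$. By (2) the remainder vanishes for almost every real $x$, hence identically. Setting $t=0$ shows that $q_{\Lambda,m}$ divides $f$.
\end{proof}

From now on $s_n=\sum_md_{n,m}$, and $G^\omega_B(z)=P_B(H^\omega-z)^{-1}P_B$. We write $G^\omega_n$ and $\mu^\omega_n$ for the matrix and the trace measure associated with $P_n$. A vector $\lambda\in\CC^B$ is extended by zero and is also identified with $\sum_n\lambda_nP_n$; the coordinate vectors are $e_n$.

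The operator $T=(I-P_B)H^\omega P_B$ has finite rank, and $H^\omega-T-T^*$ is self-adjoint and reduced by $P_B$. If $H'$ is its part in $(P_B\Hi)^\perp$, the Schur complement formula reads
\begin{equation}\label{schur}
G^\omega_B(z)^{-1}=H^\omega_B-z-C(z),\qquad C(z)=T^*(H'-z)^{-1}T,
\end{equation}
and $\norm{C(z)}\le\norm{T}^2/\Im z$. This uses only that $\Dc$ lies in the domain of $H^\omega$.

For $z\in\CC^+$, real $\omega$ and $\lambda\in\CC^B$ with $B\subset\Lambda$, put
$$Q^\omega_{\Lambda,m}(z;\lambda)=\frac{q_{\Lambda,m}(\omega-z\one+\lambda)}{q_{\Lambda,m}(\omega-z\one)}.$$
The denominator does not vanish, since $H^\omega_\Lambda$ is self-adjoint.

\begin{lemma}\label{limit}
Let $\omega$ be admissible. There are functions $Q^\omega_m(z;\lambda)$ such that
$$Q^{\omega^k}_{\Lambda_k,m}\to Q^\omega_m\quad\text{locally uniformly on every }\CC^+\times\CC^B,$$
whenever $\Lambda_k\uparrow\Nc$ and $\omega^k\to\omega$ coordinatewise in $\RR^\Nc$. They are polynomials in $\lambda\in\CC^B$, of degree at most $d_{n,m}$ in $\lambda_n$, and have the following properties.
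\begin{enumerate}
\item $\det(I+\lambda G^\omega_B(z))=\prod_{m\in\Mf}Q^\omega_m(z;\lambda)^m$.
\item $Q^\omega_m(z;te_n)=\prod_{j=1}^{d_{n,m}}(1+t\gamma_j)$, where each $\gamma_j$ is an eigenvalue of $G^\omega_n(z)$ of geometric multiplicity at least $m$.
\item For almost every $\omega$ and every $n$, there is $z\in\CC^+$ at which $G_n^\omega(z)$ has $s_n$ distinct eigenvalues.
\end{enumerate}
\end{lemma}

\begin{proof}
Extended by zero, the operators $H^{\omega^k}_{\Lambda_k}$ converge to $H^\omega$ on the core $\Dc$, hence in the strong resolvent sense \cite[Theorem VIII.25]{RS}. We have
$$\prod_mQ^{\omega}_{\Lambda,m}(z;\lambda)^m=\det\big(I+\lambda P_B(H^\omega_\Lambda-z)^{-1}P_B\big).$$
So the polynomial $t\mapsto Q^\omega_{\Lambda,m}(z;t\lambda)$, which equals $1$ at $t=0$, has degree at most $\rank P_B$ and no zero with $|t|\norm{\lambda}_\infty<\Im z$. This gives
$$|Q^\omega_{\Lambda,m}(z;\lambda)|\le(1+\norm{\lambda}_\infty/\Im z)^{\rank P_B}.$$
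By Montel's theorem and a diagonal argument, every subsequence has a further subsequence converging for all $B$ and $m$. Any limit family $(Q_m)$ satisfies $Q_m(z;0)=1$, the stated degree bounds, and (1). We show that these properties determine it.

Fix $n$, and take any $B\ni n$ so large that $s_n(B)=s_n$. Let $D(z;\lambda)=\det(I+\lambda G^\omega_B(z))$. Let $\mathcal O$ be the set of $(z,\lambda_{B\setminus\{n\}})$ at which $D$, as a polynomial in $\lambda_n$, is non-zero and has $s_n$ distinct roots. The polynomial $R=\prod_mQ_m$ has the same roots as $D$ and degree at most $s_n$ in $\lambda_n$. So $\mathcal O$ is the set where the resultant of $R$ and $\partial_nR$, with formal degrees $s_n$ and $s_n-1$, does not vanish. This resultant is holomorphic in $z$ and polynomial in $\lambda_{B\setminus\{n\}}$.

The set $\mathcal O$ is not empty. Indeed, by \eqref{schur},
$$D(z;x-\omega+z\one)=\det G^\omega_B(z)\,\det\big(L_B(x)-C(z)\big),\qquad x\in\CC^B,$$
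and the last determinant tends to $p_B(x)$ as $z\to i\infty$. Fix $x_{B\setminus\{n\}}$ so that $p_B$ has $s_n$ distinct roots in $x_n$. By Hurwitz's theorem, $D$ then has at least $s_n$ distinct roots for large $\Im z$, and it cannot have more.

On $\mathcal O$, the roots of $Q_m$ in $\lambda_n$ are simple and are exactly the roots of $D$ of multiplicity $m$. So $\partial_nQ_m/Q_m$ is determined by $D$ on a non-empty open set. For two limit families we conclude that $\partial_n(Q_m/\tilde Q_m)=0$ on $\CC^+\times\CC^B$, for all large $B$ and hence for all $B\ni n$. As $n$ is arbitrary and both functions equal $1$ at $\lambda=0$, they coincide. This proves the convergence and (1).

Since $G^\omega_n(z)$ is invertible, $\det(I+tG^\omega_n(z))$ has degree $r_n=\sum_mm\,d_{n,m}$. So $Q^\omega_m(z;te_n)$ has degree exactly $d_{n,m}$. Suppose that $Q^\omega_{\Lambda,m}(z;te_n)=0$. By Lemma \ref{algebra}(3), the kernel of $H^\omega_\Lambda-z+tP_n$ has dimension at least $m$. Its elements satisfy $\psi=-t(H_\Lambda^\omega-z)^{-1}P_n\psi$. So $P_n$ maps it injectively into the eigenspace of $P_n(H^\omega_\Lambda-z)^{-1}P_n$ for the eigenvalue $-1/t$. Hurwitz's theorem and \eqref{usc} now give (2).

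For (3), choose $z$ for which the resultant above is a non-zero polynomial. For Lebesgue-a.e.\ $v\in\RR^B$, the polynomial
$$t\mapsto D(z;v+te_n)=D(z;v)\det\big(I+tG_n^{\omega+v}(z)\big)$$
then has $s_n$ distinct roots. So $\omega+v$ has the property in (3) at $n$. This holds for every admissible $\omega$, and Fubini's theorem completes the proof.
\end{proof}

The limit in \eqref{nudef} is $F^\omega_{n,m}(z):=\partial_nQ^\omega_m(z;0)=\sum_j\gamma_j$, with $\gamma_j$ as in Lemma \ref{limit}(2). So the measures $\nu^\omega_{n,m}$ exist, have mass $d_{n,m}$, and
\begin{equation}\label{sum}
\mu_n^\omega=\sum_{m\in\Mf}m\,\nu^\omega_{n,m}.
\end{equation}
Passing to the limit in the finite volume identities, we obtain
\begin{equation}\label{cov}
F^{\omega+v}_{n,m}(z)=\frac{\partial_nQ^\omega_m(z;v)}{Q^\omega_m(z;v)}\quad(v\in\RR^B),\qquad F^{\omega+c\one}_{n,m}(z)=F^\omega_{n,m}(z-c)\quad(c\in\RR).
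\end{equation}
Moreover, for admissible $\omega^k$ and $\omega$,
\begin{equation}\label{cont}
\omega^k\to\omega\text{ coordinatewise}\quad\Longrightarrow\quad\nu^{\omega^k}_{n,m}\to\nu^\omega_{n,m}\text{ weakly}.
\end{equation}
To see this, fix $z$ and apply Lemma \ref{limit} with $\Lambda_k$ so large that $\partial_nQ^{\omega^k}_{\Lambda_k,m}(z;0)$ is within $1/k$ of $F^{\omega^k}_{n,m}(z)$.

By the limit formulas in (F1), the multiplicity function and the carriers of the singular parts can be chosen jointly measurable in $(\omega,E)$. This justifies the uses of Fubini's theorem below.

\begin{corollary}\label{identity}
For almost every $\omega$, all $n,m$ and all Borel sets $A$,
\begin{gather}
\int_\RR\nu_{n,m}^{\omega+te_n}(A)\,dt=d_{n,m}|A|,\label{avg}\\
m\,(\nu^\omega_{n,m})^\sing(A)=\tr\big(P_n\Pi^\omega_m\chi_A(H^\omega)\big).\label{key}
\end{gather}
\end{corollary}

\begin{proof}
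Take $\omega$ as in Lemma \ref{limit}(3), and apply Lemma \ref{single} with $H=H^\omega$ and $P=P_n$. By Lemma \ref{limit}(1) and (2), $s=s_n$. At points $z\notin Z$, the $\gamma_j$ of Lemma \ref{limit}(2) are exactly the distinct eigenvalues of $G_n^\omega(z)$ of multiplicity $m$. Hence $d_m=d_{n,m}$ and, by \eqref{cov}, $\nu^t_m=\nu^{\omega+te_n}_{n,m}$. This gives \eqref{avg}, and it gives \eqref{key} at $\omega+te_n$ for almost every $t$. Since $\omega_n$ has a density and is independent of the other variables, \eqref{key} holds almost surely.
\end{proof}

The next two lemmas deal with bounded disorder. In both, $0$ is admissible, $m\in\Mf$ and $\Ic=(a,b)$ is bounded.

\begin{lemma}\label{upper}
If $\omega\in\Ic^\Nc$, then $\supp\nu^\omega_{n,m}\subset\sigma_m+[a,b]$ for every $n$.
\end{lemma}

\begin{proof}
By \eqref{cov} we may assume $a=0$. A point outside $\sigma_m+[0,b]$ lies in an open interval of the form
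$$U'=\{E:[E-b,E]\subset U\},$$
where $U$ is an open interval disjoint from $\sigma_m$. We must show that $\nu^\omega_{n,m}(U')=0$. By \eqref{cont}, it suffices to do this with $\omega$ replaced by its restriction $v\in(0,b)^B$ to a finite set $B\ni n$.

By Lemma \ref{limit}(1) and a count of degrees,
$$Q^0_m(z;tv)=\prod_{j=1}^d(1+t\gamma_j(z)),\qquad d=\sum_{k\in B}d_{k,m},$$
where the $\gamma_j(z)$ are eigenvalues of $v^{1/2}G^0_B(z)v^{1/2}$. Let $\phi$ be a unit eigenvector for $\gamma_j(z)$ and put $\psi=(H_0-z)^{-1}v^{1/2}\phi$. Then $v^{1/2}\psi=\gamma_j(z)\phi$, so
\begin{equation}\label{BS}
\Im\gamma_j(z)=\Im z\,\norm{\psi}^2\ge b^{-1}\Im z\,|\gamma_j(z)|^2 .
\end{equation}
The sum $\sum_j\gamma_j=\sum_kv_kF^0_{k,m}$ has imaginary part $O(\Im z)$ near compact subsets of $U$. By \eqref{BS}, $\gamma_j=O(1)$ and $\Im\gamma_j=O(\Im z)$ there. Schwarz reflection therefore continues the coefficients of the monic polynomial $\prod_j(X-\gamma_j(z))$ holomorphically across $U$, and on $U$ its roots are real.

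Listed in increasing order, these roots are continuous on $U$. Outside a discrete subset of $U$ they extend to local holomorphic roots, and there \eqref{BS} gives
$$\gamma_j'(E)\ge\gamma_j(E)^2/b .$$
Suppose that $\gamma_j(E)\le-1$ for some $E\in U'$. Then $\gamma_j\le-1$ on $[E-b,E]$, by monotonicity. Integrating $(1/\gamma_j)'\le-1/b$ gives $1/\gamma_j(E-b)\ge1/\gamma_j(E)+1\ge0$, a contradiction. So $Q^0_m(E;v)=\prod_j(1+\gamma_j(E))>0$ on $U'$. By \eqref{cov},
$$\sum_{k\in B}v_kF^v_{k,m}(z)=\frac{\partial}{\partial t}\log Q^0_m(z;tv)\Big|_{t=1},$$
and the right side continues holomorphically across $U'$ with real values. Hence the positive measure $\sum_kv_k\nu^v_{k,m}$ vanishes on $U'$.
\end{proof}

\begin{lemma}\label{positive}
Let every $g_k$ be positive a.e.\ on $\Ic$. If $J$ is a Borel set with $\Ex\,\nu^\omega_{n,m}(J)=0$, then $|J\cap(\supp\nu^0_{n,m}+\Ic)|=0$.
\end{lemma}

\begin{proof}
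We may assume that $J$ is bounded. Let $c$ be the midpoint of $\Ic$, fix $0<\ell<(b-a)/2$, and let $B_k\uparrow\Nc$ with $n\in B_k$. Write $\one_k$ for the indicator of $B_k$. For almost every choice of the variables outside $B_k$, the configuration is admissible and $\nu^\omega_{n,m}(J)=0$ for Lebesgue-a.e.\ $\omega_{B_k}\in\Ic^{B_k}$. By Fubini's theorem there are admissible $\omega^k$, with $|\omega^k_j-c|<1/k$ for $j\in B_k$, such that the measures
$$\rho_k=\int_{-\ell}^{\ell}\nu_{n,m}^{\omega^k+t\one_k}\,dt$$
vanish on $J$. By \eqref{cont} and dominated convergence they converge weakly to
$$\rho=\int_{-\ell}^\ell\nu_{n,m}^{(c+t)\one}\,dt .$$
By \eqref{sum} and (F4) with $P=P_{B_k}$, every $\rho_k$ has a density bounded by $r_n$. The same is then true of $\rho$. Approximating $\chi_J$ in $L^1(\RR)$ by continuous functions of compact support, we get $\rho(J)=\lim_k\rho_k(J)=0$.

By \eqref{cov}, $\nu_{n,m}^{(c+t)\one}$ is the translate of $\nu^0_{n,m}$ by $c+t$. So $\rho$ has the density
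$$E\mapsto\nu^0_{n,m}\big((E-c-\ell,E-c+\ell)\big),$$
which is positive on $\supp\nu^0_{n,m}+(c-\ell,c+\ell)$. Now let $\ell$ increase to $(b-a)/2$.
\end{proof}

\medskip\noindent{\bf Proof of Theorem \ref{main}:}

(1) By Lemmas \ref{limit}(2) and \ref{lower}, for every admissible $\omega$,
\begin{equation}\label{classbound}
\mult_{H^\omega}\ge m\qquad\nu^\omega_{n,m}\text{-almost everywhere}.
\end{equation}
A set that is null for all $\mu_n^\omega$ has zero spectral projection. So \eqref{sum} gives $\mult_{H^\omega}\ge\min\Mf$ on the entire spectrum.

By Lemma \ref{limit}(1) with $\lambda=t\one$, the eigenvalues of $G^\omega_B(z)$, counted with algebraic multiplicity, can be arranged in groups of equal numbers, with group sizes in $\Mf$. This property passes to scalar multiples and to limits. By (F2) it holds for the self-adjoint matrix $W(E)$ associated with $P_B$, at almost every point for the singular part. So $\rank W(E)$ is a sum of elements of $\Mf$. Letting $B\uparrow\Nc$ in (F1) proves the second claim.

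(2) Fix $\omega$ such that \eqref{key} holds, and such that Lemma \ref{algebra}(2) applies for all $\Lambda$. These conditions hold almost surely. Summing \eqref{key} over $m\in\Mf$ and using \eqref{sum} shows that $\sum_{m\in\Mf}\Pi^\omega_m$ is the projection onto the singular subspace. This is the first claim.

Let $X$ be a weak limit of $\Pi^\omega_{\Lambda,m}$ along a subsequence. Then $0\le X\le I$. By strong resolvent convergence, $X$ commutes with the resolvent of $H^\omega$. By \eqref{HF} and \eqref{nudef}, $\tr(P_nX(H^\omega-z)^{-1})=mF^\omega_{n,m}(z)$, that is,
$$\tr\big(P_nX\chi_A(H^\omega)\big)=m\,\nu^\omega_{n,m}(A)\qquad\text{for all Borel sets }A.$$
Let $N$ be a Lebesgue null set carrying the singular part of $H^\omega$. Put $N_1=N\cap\{\mult_{H^\omega}=m\}$ and $N_2=N\setminus N_1$. By \eqref{key}, the non-negative operators $(I-X)\chi_{N_1}(H^\omega)$ and $X\chi_{N_2}(H^\omega)$ have zero trace against every $P_n$, so they vanish. Thus $X=\Pi^\omega_m$ on the singular subspace.

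Since this holds for every weak limit point, $\Pi^\omega_{\Lambda,m}\psi\to\Pi^\omega_m\psi$ weakly for $\psi$ in that subspace. The convergence is strong because
$$\|\Pi^\omega_{\Lambda,m}\psi\|^2=\langle\psi,\Pi^\omega_{\Lambda,m}\psi\rangle\to\norm{\Pi^\omega_m\psi}^2 .$$

(3a) We first find $n$ with $\Ex\,\nu^\omega_{n,m}(J)>0$. If $\Ic=\RR$, any $n$ with $d_{n,m}>0$ will do, by \eqref{avg} and the positivity of $g_n$. If $\Ic$ is bounded, then $\Sigma_m=\bigcup_n(\supp\nu^0_{n,m}+\Ic)$ because $\Ic$ is open, and Lemma \ref{positive} provides $n$. By \eqref{classbound} and the assumption on $J$, the restriction of $\nu^\omega_{n,m}$ to $J$ is almost surely singular. Now \eqref{key} shows that $m$ occurs in $J$ with positive probability.

(3b) By \eqref{sum} and (F4), each $\Ex\,\nu^\omega_{n,m}$ is absolutely continuous. It is carried by $\overline{\Sigma_m}$: this is trivial for $\Ic=\RR$, and otherwise follows from Lemma \ref{upper}. The set $\overline{\Sigma_m}\setminus\Sigma_m$ is countable, since $\Sigma_m$ is open and its components have length at least $|\Ic|$. So almost surely $\nu^\omega_{n,m}(J)=0$ for all $n$, and \eqref{key} gives the claim. \qed

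\medskip\noindent{\bf Proof of Theorem \ref{global}:}

In both cases $J\subset\Sigma_m$ for every $m\in\Mf$. In the second case we take $\Ic=(a,b)$ and use $\emptyset\ne\sigma_m\subset[\alpha,\beta]$. The first assertion now follows from parts (2) and (3a) of Theorem \ref{main}, and it gives (a)$\Rightarrow$(e). Part (1) gives (e)$\Rightarrow$(d), and (d)$\Rightarrow$(a) is trivial.

If (e) holds, then by Lemma \ref{algebra}(1) every exponent in \eqref{sqfree} is at least $K$, which gives (c). Clearly (c) implies (b). Finally, for $m=\min\Mf$ some $q_{\Lambda,m}$ is non-constant. By Lemma \ref{algebra}(2), $H^\omega_\Lambda$ almost surely has an eigenvalue of multiplicity exactly $m$. So (b) implies (e). \qed

\medskip\noindent{\bf Proof of Theorem \ref{noncore}:}

Fix $B$, and put $H=H^\omega$ and $P=P_B$. A shift of $\omega$ by a finitely supported vector preserves null sets. So for almost every $\omega$, the assumptions on $J$ hold for $H$ and for almost every $H_t$. If $d_m>0$, Lemma \ref{single} shows that $H_t$ has singular spectrum of multiplicity $m$ in $J$ for a set of $t$ of positive measure. Hence all eigenvalues of $M(z)$, $z\notin Z$, have algebraic multiplicity at least $K$.

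For almost every $E\in J$, the matrix $G(E+i0)$ is self-adjoint, and so is its inverse $M(E+i0)$. The latter has at most $s$ distinct eigenvalues, so $I,M,\dots,M^s$ are linearly dependent at these boundary points. Linear dependence means the vanishing of certain minors. By (F3) it therefore holds throughout $\CC^+$. For $z\notin Z$, the minimal polynomial of $M(z)$ thus has degree at most $s$ and has $s$ distinct roots, so $M(z)$ is diagonalizable.

By \eqref{usc}, all eigenvalues of $M(z)$ have geometric multiplicity at least $K$, for every $z\in\CC^+$. By \eqref{schur} and \eqref{usc}, the same is true of $H^\omega_B=\lim_{z\to i\infty}(M(z)+z)$. Lemma \ref{lower} with $\nu=\mu$ gives $\mult_H\ge K$ at $\mu$-a.e.\ point. As $B$ is arbitrary, the first part follows.

It remains to show that if $J\subset\Theta_p$, the spectrum in $J$ is almost surely pure point. This is the argument of Simon and Wolff \cite{SW}, in finite rank. Take $H=H^\omega$ and $P=P_n$. By Fubini's theorem, for almost every $\omega$ there is $J'\subset J$ with $|J\setminus J'|=0$ such that $(H-E-i\epsilon)^{-1}P$ stays bounded for $E\in J'$. For these $E$ it converges in norm to $(H-E)^{-1}P$, and $G(E+i0)$ is self-adjoint. By (F4), $\mu^t(J\setminus J')=0$ for almost every $t$.

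At points of $J'$ where $I+tG(E+i0)$ is invertible we have $\Im G^t(E+i0)=0$, so these points form a $\mu^t$-null set. At any other point of $J'$, a non-zero $\phi\in P\Hi$ in the kernel of $I+tG(E+i0)$ yields the eigenvector $(H-E)^{-1}\phi$ of $H_t$. So there are only countably many such points, and $\mu^t$ is atomic on $J$. Since $\omega_n$ has a density, $\mu_n^\omega$ is almost surely atomic on $J$, for every $n$. \qed

\begin{thebibliography}{99}

\bibitem{Si} B. Simon, Cyclic vectors in the Anderson model, \emph{Rev. Math. Phys.} 6 (1994), 1183--1185.

\bibitem{JL2} V. Jak\v{s}i\'c and Y. Last, Simplicity of singular spectrum in Anderson-type Hamiltonians, \emph{Duke Math. J.} 133 (2006), 185--204.

\bibitem{NNS} S. Naboko, R. Nichols and G. Stolz, Simplicity of eigenvalues in Anderson-type models, \emph{Ark. Mat.} 51 (2013), 157--183.

\bibitem{Ma} A. Mallick, Multiplicity bound of singular spectrum for higher rank Anderson models, \emph{J. Funct. Anal.} 272 (2017), 5162--5190.

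\bibitem{DM} D. R. Dolai and A. Mallick, A theorem on the multiplicity of the singular spectrum of a general Anderson-type Hamiltonian, \emph{J. Spectr. Theory} 11 (2021), 1953--1985.

\bibitem{MN} A. Mallick and P. A. Narayanan, On multiplicity of spectrum for Anderson type operators with higher rank perturbations, arXiv:1808.05820.

\bibitem{MK} A. Mallick and K. Maddaly (M. Krishna), Global multiplicity bounds and spectral statistics for random operators, arXiv:1803.06895.

\bibitem{La} T. J. Laffey, A counterexample to Kippenhahn's conjecture on Hermitian pencils, \emph{Linear Algebra Appl.} 51 (1983), 179--182.

\bibitem{KS} H. Kunz and B. Souillard, Sur le spectre des op\'erateurs aux diff\'erences finies al\'eatoires, \emph{Comm. Math. Phys.} 78 (1980), 201--246.

\bibitem{HM} P. D. Hislop and P. M\"uller, A lower bound for the density of states of the lattice Anderson model, \emph{Proc. Amer. Math. Soc.} 136 (2008), 2887--2893.

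\bibitem{GT} F. Gesztesy and E. Tsekanovskii, On matrix-valued Herglotz functions, \emph{Math. Nachr.} 218 (2000), 61--138.

\bibitem{Po} A. G. Poltoratskii, The boundary behavior of pseudocontinuable functions, \emph{St. Petersburg Math. J.} 5 (1994), 389--406.

\bibitem{JL1} V. Jak\v{s}i\'c and Y. Last, A new proof of Poltoratskii's theorem, \emph{J. Funct. Anal.} 215 (2004), 103--110.

\bibitem{Ko} P. Koosis, \emph{Introduction to $H_p$ Spaces}, 2nd ed., Cambridge University Press, 1998.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics I: Functional Analysis}, Academic Press, 1980.

\bibitem{SW} B. Simon and T. Wolff, Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians, \emph{Comm. Pure Appl. Math.} 39 (1986), 75--90.

\end{thebibliography}

\end{document}
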